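\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the measure equivalence classification\\ of right-angled Artin groups: the finite $\mathrm{Out}$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez and Huang determined which right-angled Artin groups are measure equivalent, or orbit equivalent, to a given one with finite outer automorphism group. We give a short self-contained proof of both classifications. It uses no measured groupoids, no boundary theory, and no earlier measure equivalence or quasi-isometry rigidity theorem. The tools are Poincar\'e recurrence, weak* compactness, and one cocycle with values in $\ell^1$ of the extension graph.
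\end{abstract}

\section{Introduction}

The \emph{graph product} of groups indexed by the vertices of a finite simple graph $\Delta$ is their free product, modulo the relations that adjacent vertex groups commute. When all vertex groups are $\Z$, this is the \emph{right-angled Artin group} (RAAG) $A_\Delta$. The group $A_\Delta$ determines its defining graph $\Delta$ \cite{Dro}.

A \emph{coupling} of countable groups $G,H$ is a standard measure space $(\Omega,\mu)$ with commuting free measure-preserving actions of $G$ and $H$ that have fundamental domains $X_G,X_H$ of finite positive measure. The groups are \emph{measure equivalent} if they have a coupling, and \emph{orbit equivalent} if they have one with $X_G=X_H$.

\begin{theorem}[Horbez--Huang {\cite[Theorems 1 and 2]{HH26}}]\label{main}
Let $G=A_\Gamma$ and $H$ be RAAGs, with $\Out(G)$ finite.
\begin{enumerate}
\item[(i)] $G$ and $H$ are measure equivalent if and only if $H$ is a graph product of infinite finitely generated free abelian groups over the defining graph of a finite-index RAAG subgroup of $G$.
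\item[(ii)] $G$ and $H$ are orbit equivalent if and only if $H$ is a graph product of infinite finitely generated free abelian groups over $\Gamma$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Horbez and Huang \cite{HH22} first treated the case where $H$ has no transvections, using measured groupoids and the amenable action on the Roller boundary. To our knowledge, the only proof of the full theorem is that of \cite{HH26}. It combines:
\begin{itemize}
\item the theory of parabolic supports of subgroupoids from \cite{HH22};
\item the theorems of Escalier and Horbez \cite{EH} that recognise maximal products, their factors, and the untransvectable extension graph inside a groupoid;
\item two further measure equivalence invariants and a combinatorial rigidity statement, proved in \cite{HH26};
\item results from Huang's quasi-isometry classification \cite{Hua17,Hua25}, notably that a RAAG with the same extension graph as $G$ embeds in $G$ with finite index.
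\end{itemize}

\paragraph{What is new.}
We prove Theorem~\ref{main} without assuming any of these results. The main novelty is a direct construction, in Section~\ref{sec:measure}, of an isomorphism of extension graphs from a coupling.

Here is the idea. Follow the powers of a standard generator of $H$ through the coupling, and record in which directions the resulting path in $G$ travels. After normalising, this gives an equivariant averaging operator between the two extension graphs. There is a similar operator going back. Their composite produces, for each standard generator $v$ of $G$, a mean on the extension graph that is invariant under the centraliser of $v$. The only such mean is the point mass at $v$. This forces $v$ to correspond to a vertex on the side of $H$, and three applications of recurrence show that the correspondence is an isomorphism. There is no induction on parabolic subgroups and no analysis of the transvections of $H$.

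Section~\ref{sec:index} gives a short proof of Huang's embedding theorem. It comes with a formula for the index, from which (ii) follows at once.

The results we quote are classical: centralisers, normal forms and elementary automorphisms of RAAGs (stated in Section~\ref{sec:heights}), and Dye's theorem and the formal properties of couplings (stated in Section~\ref{sec:end}).

\paragraph{Credit for ideas.}
Turning a coupling into an equivariant family of graph isomorphisms is Kida's strategy \cite{Kid}, also followed in \cite{HH22,EH}. The reduction to clique-reduced graphs and the use of separating stars to exclude extra vertices come from \cite{HH26}. The functions $\theta_u$ below, the Helly-type argument and the idea of relabelling appear in \cite{Hua17}. Lemma~\ref{heights}(c) is a form of Behrstock's inequality \cite{Beh}. Our averaging operators are elementary relatives of Adams's argument for trees \cite{Ada} and Popa's spectral gap argument \cite{Pop}. Composing them is analogous to transitivity of relative amenability \cite{OP}, a notion applied to graph products of von Neumann algebras in \cite{BCC,DV}.

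\section{Heights in a right-angled Artin group}\label{sec:heights}

We identify a set of vertices with the full subgraph it spans. Let $\Delta$ be a finite simple graph and $A=A_\Delta$. For $v\in\Delta$, let $\lk(v)$ be its set of neighbours and $\st(v)=\lk(v)\cup\{v\}$. For $S\subseteq\Delta$, killing the other generators retracts $A$ onto $A_S=\langle S\rangle$. In particular $A_S\cap A_T=A_{S\cap T}$. We use two standard facts.
\begin{enumerate}
\item[(A1)] For $v\in\Delta$ and $n\neq0$, the centraliser of $v^n$ is $A_{\st(v)}$ \cite{Ser}.
\item[(A2)] If $v_1^{n_1}\cdots v_k^{n_k}=1$ with $k\ge1$, $v_i\in\Delta$ and $n_i\ne0$, then there are $i<j$ such that $v_i=v_j$ and $v_l\in\lk(v_i)$ for $i<l<j$ \cite[Theorem 3.9]{Gre}.
\end{enumerate}

The \emph{extension graph} $\Delta^e$ \cite{KK} has as vertices the conjugates in $A$ of the elements of $\Delta$. Distinct vertices are adjacent if they commute. The group $A$ acts on it by $g\cdot u=gug^{-1}$. We write $\St(u)$ for the set of vertices commuting with $u$. By (A1), a vertex has the same centraliser as its nonzero powers. The \emph{type} of $x\cdot v$ is $v\in\Delta$; it is well defined, by abelianising. The copies $x\cdot\Delta$ of $\Delta$ are called \emph{chambers}.

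For $S\subseteq\Delta$, put $S^*=\{w\in\Delta: S\subseteq\st(w)\}$. From (A1) and the retractions we get
\begin{equation}\label{cent}
\text{the centraliser of $S$ is }A_{S^*},\qquad \Delta^e\cap A_S=A_S\cdot S .
\end{equation}
In particular $\St(v)=A_{\st(v)}\cdot\st(v)$. So adjacent vertices of $\Delta^e$ lie in a common chamber and have adjacent types. Hence cliques of $\Delta^e$ are finite.

Let $\Z[\Delta^e]$ be the $A$-module of finitely supported integer functions on $\Delta^e$. The elements $(\delta_v,v)$ of $\Z[\Delta^e]\rtimes A$, for $v\in\Delta$, satisfy the defining relations of $A$. So there is a map $b\colon A\to\Z[\Delta^e]$ with
\[
b(v)=\delta_v\quad(v\in\Delta),\qquad b(gx)=b(g)+g\,b(x).
\]
We call $b_u(x)=b(x)(u)$ the \emph{height} of $x$ in direction $u$.

A \emph{path} is a sequence $x_0,\dots,x_k$ in $A$ with $x_i=x_{i-1}v_i^{n_i}$, where $v_i\in\Delta$ and $n_i\neq0$. Its \emph{directions} are the vertices $u_i=x_{i-1}\cdot v_i=x_i\cdot v_i$. Thus $x_i=u_i^{n_i}x_{i-1}$, and
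\begin{equation}\label{path}
b(x_k)-b(x_0)=\sum_i n_i\delta_{u_i}.
\end{equation}
A path is \emph{short} if no path with the same endpoints has fewer steps. Put $P_u=\{x\in A: u\in x\cdot\Delta\}$; if $u=g\cdot v$, then $P_u=gA_{\st(v)}$. The difference $b_u(ux)-b_u(x)$ does not depend on $x$. Computing it for $x\in P_u$ gives
\begin{equation}\label{shift}
b_u(ux)=b_u(x)+1 .
\end{equation}

\begin{lemma}\label{heights}
Let $u,z\in\Delta^e$.
\begin{enumerate}
\item[(a)] The directions of a short path from $x$ to $y$ are distinct. Hence $u$ is one of them if and only if $b_u(x)\ne b_u(y)$, and $b$ is injective.
\item[(b)] If $z\notin\St(u)$, then $b_u$ takes a single value $\theta_u(z)$ on $P_z$. The function $\theta_u$ is constant on each component of $\Delta^e\setminus\St(u)$, and $\theta_u(u\cdot z)=\theta_u(z)+1$.
\item[(c)] If $z\notin\St(u)$, every $x\in A$ satisfies $b_u(x)=\theta_u(z)$ or $b_z(x)=\theta_z(u)$.
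\item[(d)] If $Y\subseteq\Delta^e$ is finite and $Y\setminus\St(u)$ is connected for every $u$, then $Y$ lies in a chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u_i=u_j$ with $i<j$, then $v_i=v_j$ commutes with $x_i^{-1}x_{j-1}$. So the two steps can be merged, and the path is not short. The rest follows from \eqref{path}.

(b) Any two points of $P_z$ are joined by a path whose directions commute with $z$, and so differ from $u$. Thus $b_u$ is constant on $P_z$. If $z,z'$ are adjacent, then $P_z$ meets $P_{z'}$, so $\theta_u$ is constant on components. The last claim follows from \eqref{shift}.

(c) Since $zP_z=P_z$, by \eqref{shift} there is $y\in P_z$ with $b_z(y)=b_z(x)$. By (a), $b_z$ is constant along a short path from $y$ to $x$. If $b_u(x)\ne\theta_u(z)=b_u(y)$, this path has a step in direction $u$. It therefore meets $P_u$, where $b_z=\theta_z(u)$.

(d) Call $(z,u)$ \emph{bad} for $x\in A$ if $z\in Y$, $u\notin\St(z)$ and $b_u(x)\ne\theta_u(z)$. There are finitely many bad pairs, since values of $b$ have finite support. Choose $x$ with the fewest, and suppose that $x\notin P_z$ for some $z\in Y$. Take a path $x=x_0,\dots,x_k\in P_z$ with $k$ minimal, and write $x_1=u^nx$, where $u$ is its first direction.

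If $u$ commuted with $z$, then $u^{-n}x_1,\dots,u^{-n}x_k$ would be a shorter path from $x$ to $P_z$. So $u\notin\St(z)$, and (a) gives $b_u(x)\ne b_u(x_1)=b_u(x_k)=\theta_u(z)$. By (b), $\theta_u$ is constant on $Y\setminus\St(u)$. Replacing $x$ by $x_1$ therefore removes all bad pairs with second entry $u$, and it affects no others. This contradiction shows that $Y\subseteq x\cdot\Delta$.
\end{proof}

\paragraph{Standing assumption.}
Until Section~\ref{sec:end}, $G=A_\Gamma$ has finite outer automorphism group and $|\Gamma|\ge2$. Then $G$ has no transvections and no non-inner partial conjugations \cite{Ser}. That is:
\begin{enumerate}
\item[(T)] $\lk(v)\not\subseteq\st(w)$ for all distinct $v,w\in\Gamma$;
\item[(C)] $\Gamma\setminus\st(v)$ is connected for all $v\in\Gamma$. (It is nonempty by (T).)
\end{enumerate}
Condition (T) says that $\lk(v)^*=\{v\}$. By \eqref{cent}, for $x\in G$, $v\in\Gamma$ and $u\in\Gamma^e$,
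\begin{equation}\label{link}
x\cdot\lk(v)\subseteq\St(u)\quad\Longrightarrow\quad u=x\cdot v .
\end{equation}
A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets.

\begin{lemma}\label{gamma}
Let $v\in\Gamma$.
\begin{enumerate}
\item[(a)] If $S\subseteq\st(v)$ and $S\ne\lk(v)$, then $\Gamma\setminus S$ is nonempty and connected.
\item[(b)] The only $A_{\lk(v)}$-invariant mean on $\Gamma^e$ is the point mass at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\Gamma\setminus S$ contains the nonempty connected set $\Gamma\setminus\st(v)$. By (T), each vertex of $\lk(v)$ has a neighbour in the latter. If $v\notin S$, then $v$ has a neighbour in $\lk(v)\setminus S$.

(b) For $a\in\lk(v)$, let $L_a=\theta_a^{-1}(0)$. The sets $a^n\cdot L_a$ are disjoint, so $L_a$ has mass zero. It suffices to show that these finitely many sets cover $\Gamma^e\setminus\{v\}$.

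Let $z\ne v$. By \eqref{link}, $z\notin\St(a)$ for some $a\in\lk(v)$. By (T), there is $a'\in\lk(v)\setminus\st(a)$. Since $1\in P_a\cap P_{a'}$, we have $\theta_a(a')=\theta_{a'}(a)=0$. Suppose that $z\notin L_a$. Then $\theta_a(z)\ne\theta_a(a')$, so $z\notin\St(a')$ by Lemma~\ref{heights}(b). Lemma~\ref{heights}(c), applied to $a,a'$ and a point of $P_z$, gives $z\in L_{a'}$.
\end{proof}

\section{From a coupling to an isomorphism of extension graphs}\label{sec:measure}

A graph is \emph{clique-reduced} if distinct vertices have distinct stars.

\begin{proposition}\label{iso}
Let $(\Omega,\mu)$ be a coupling of $G$ and $H=A_\Lambda$, with $\Lambda$ clique-reduced. Outside an invariant null set, there is a measurable family of graph isomorphisms $\alpha_\omega\colon\Gamma^e\to\Lambda^e$ such that
\begin{equation}\label{equiv}
\alpha_{gh\omega}(g\cdot u)=h\cdot\alpha_\omega(u)\qquad(g\in G,\ h\in H,\ u\in\Gamma^e).
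\end{equation}
\end{proposition}

\subsection*{Recurrence}

We discard invariant null sets without comment. The group $H$ preserves a finite measure on $G\backslash\Omega\cong X_G$, and symmetrically. So Poincar\'e recurrence gives:
\begin{enumerate}
\item[(P)] For $h\in H$ and measurable $U\subseteq\Omega$, almost every $\omega\in U$ satisfies $h^n\omega\in GU$ for infinitely many $n\geq1$.
\end{enumerate}
Call $U$ \emph{small} if it has positive measure and lies in a set $g_0X_G\cap h_0X_H$. Every set of positive measure contains a small set. Given a point $\omega$ of a small set $U$, in a return $gh\omega\in U$ each of $g\in G$ and $h\in H$ determines the other. In particular $g=1$ if and only if $h=1$.

Let $u\in\Gamma^e$ and $c\in\Lambda^e$. For $U$ of finite measure, let $I(U)$ be the set of $\omega\in\Omega$ such that $u^kc^n\omega\in U$ for infinitely many $(k,n)\in\Z^2$. The \emph{conservative part} of this $\Z^2$-action is the set $\Omega(u,c)$, unique up to null sets, such that
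\begin{equation}\label{hopf}
U\cap\Omega(u,c)\subseteq I(U)\subseteq\Omega(u,c)\quad\text{up to null sets, whenever }\mu(U)<\infty .
\end{equation}
(We recall why it exists. Let $U,V$ have finite measure, and let $V_j$ be the set of points of $V$ with at most $j$ returns to $V$. Every orbit visits $V_j$ at most $j$ times, so $\sum_{k,n}\mu(V_j\cap u^kc^nU)\le j\mu(U)$. By Borel--Cantelli, $V\cap I(U)\subseteq I(V)$ up to null sets. Now take $\Omega(u,c)=\bigcup_iI(U_i)$ for a countable cover of $\Omega$ by sets $U_i$ of finite measure.)

We say that $u$ and $c$ are \emph{tied at} $\omega$ if $\omega\in\Omega(u,c)$. By uniqueness, this holds if and only if $g\cdot u$ and $h\cdot c$ are tied at $gh\omega$. Define a partial map $p_\omega$ from $\Lambda^e$ to $\Gamma^e$ by
\[
p_\omega(c)=u\iff\text{$u$ is the one and only vertex tied to $c$ at $\omega$.}
\]
It satisfies $p_{gh\omega}(h\cdot c)=g\cdot p_\omega(c)$. The isomorphism $\alpha_\omega$ will be its inverse.

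\subsection*{Averaging}

Fix a free ultrafilter on $\mathbb N$, and write $\Lim$ for the weak* limit along it of a bounded sequence in an $L^\infty$ space. The next two lemmas use neither (T), (C) nor clique-reducedness, so they also hold with $G$ and $H$ exchanged.

\begin{lemma}\label{clique}
For almost every $\omega$, the vertices of $\Lambda^e$ tied at $\omega$ to a given $u\in\Gamma^e$ commute pairwise. In particular, there are finitely many of them.
\end{lemma}

\begin{proof}
For $E\subseteq H$, put $M(E)=\Lim_N\frac1N\sum_{j=1}^N\one_{EX_H}\circ u^j\in L^\infty(\Omega)$. This function is nonnegative, $u$-invariant and finitely additive in $E$. Also $M(H)=1$, and $M(E)\circ h=M(h^{-1}E)$ for $h\in H$.

Suppose that $c,c'\in\Lambda^e$ do not commute. By Lemma~\ref{heights}(c), $H$ is the union of $E=\{b_c=\theta_c(c')\}$ and $E'=\{b_{c'}=\theta_{c'}(c)\}$. The sets $c^nE$ are disjoint by \eqref{shift}, so $\sum_nM(E)(c^n\omega)\le1$.

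We claim that $M(E)=0$ on $\Omega(u,c)$. Otherwise $M(E)>\varepsilon>0$ on a small set $U\subseteq\Omega(u,c)$. By \eqref{hopf}, almost every $\omega\in U$ has returns $u^kc^n\omega\in U$ with infinitely many different $n$. For each of them $M(E)(c^n\omega)>\varepsilon$, a contradiction.

Likewise $M(E')=0$ on $\Omega(u,c')$. Since $M(E)+M(E')\ge1$, the set $\Omega(u,c)\cap\Omega(u,c')$ is null.
\end{proof}

Let $(g,h)\in G\times H$ act on $\Omega\times\Gamma^e$ by $(\omega,u)\mapsto(gh\omega,g\cdot u)$, and on $\Omega\times\Lambda^e$ by $(\omega,c)\mapsto(gh\omega,h\cdot c)$.

\begin{lemma}\label{operator}
There is a positive, unital, $L^\infty(\Omega)$-linear, $(G\times H)$-equivariant map
\[
\Psi\colon L^\infty(\Omega\times\Gamma^e)\to L^\infty(\Omega\times\Lambda^e)
\]
such that, almost everywhere, $(\Psi\one_{\Omega\times\{u\}})(\omega,c)\le\frac12$ unless $p_\omega(c)=u$.
\end{lemma}

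\begin{proof}
Unmarked norms are those of $\ell^1(\Gamma^e)$. Define $x\colon\Omega\to G$ by $\omega\in x(\omega)X_G$. For $c\in\Lambda^e$, $h\in H$ and $n\ge1$, put
\[
\beta_n^{\omega,c}(u)=\bigl|b_u(x(c^n\omega))-b_u(x(\omega))\bigr|,\qquad
D_h(\omega)=\bigl\|b(x(h\omega))-b(x(\omega))\bigr\| .
\]
Since $x(g\omega)=gx(\omega)$, we have $\beta_n^{g\omega,c}=g\beta_n^{\omega,c}$, and $D_h$ is $G$-invariant. Since $(h\cdot c)^nh\omega=hc^n\omega$, the triangle inequality gives
\begin{equation}\label{error}
\|\beta_n^{gh\omega,h\cdot c}-g\beta_n^{\omega,c}\|\le D_h(\omega)+D_h(c^n\omega).
\end{equation}

For a finitely supported $\beta\ge0$, lower its largest value to the second largest:
\[
\bar\beta(u)=\min\bigl(\beta(u),\max_{z\ne u}\beta(z)\bigr).
\]
Then $\bar\beta(u)\le\frac12\|\bar\beta\|$ for all $u$. This operation changes at most one value and is $1$-Lipschitz for the supremum norm, so $\|\bar\beta-\bar\beta'\|\le3\|\beta-\beta'\|$.

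\smallskip
\emph{Claim: for almost every $\omega$ at which no vertex is tied to $c$, we have $\|\bar\beta_n^{\omega,c}\|\to\infty$.}

Suppose that $\|\bar\beta_n^{\omega,c}\|\le K$ for infinitely many $n$. For such $n$, take a short path from $x(\omega)$ to $x(c^n\omega)$. By \eqref{path} and Lemma~\ref{heights}(a), the absolute values of its exponents, apart from the largest, sum to at most $K$. So $x(c^n\omega)=x(\omega)fv^{k_n}f'$, where $v\in\Gamma$ and $f,f'$ have word length at most $K$. Infinitely many $n$ share the same $f,v,f'$. For these $n$, and $u=(x(\omega)f)\cdot v$, we have
\[
u^{-k_n}c^n\omega\in x(\omega)ff'X_G .
\]
By \eqref{hopf}, applied to the countably many translates of $X_G$, the vertex $u$ is tied to $c$ at $\omega$. This proves the claim.

\smallskip
If some vertex is tied to $c$ at $\omega$, let $\nu_n^{\omega,c}$ be the uniform probability on the set of all such vertices, which is finite by Lemma~\ref{clique}. Otherwise let $\nu_n^{\omega,c}=\bar\beta_n^{\omega,c}/\|\bar\beta_n^{\omega,c}\|$, with $0/0=0$. In both cases $\nu_n^{\omega,c}$ is a probability for large $n$, and $\nu_n^{\omega,c}(u)\le\frac12$ unless $p_\omega(c)=u$.

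Fix $g,h,c$, and put $\varepsilon_n(\omega)=\|\nu_n^{gh\omega,h\cdot c}-g\nu_n^{\omega,c}\|\le2$. In the first case $\varepsilon_n(\omega)=0$. In the second, \eqref{error} and the inequality $\bigl\|\frac{\xi}{\|\xi\|}-\frac{\eta}{\|\eta\|}\bigr\|\le\frac{2\|\xi-\eta\|}{\|\eta\|}$ give
\[
\varepsilon_n(\omega)\le 6\,\frac{D_h(\omega)+D_h(c^n\omega)}{\|\bar\beta_n^{\omega,c}\|}.
\]
The right side is a function on the finite measure space $G\backslash\Omega$. There $D_h\circ c^n$ has the same distribution as $D_h$, so the numerator is bounded in probability. By the claim, $\varepsilon_n\to0$ in measure on every translate of $X_G$. Being bounded, $\varepsilon_n$ tends to $0$ weak*.

Now define
\[
(\Psi_nF)(\omega,c)=\sum_u\nu_n^{\omega,c}(u)F(\omega,u),\qquad \Psi F=\Lim_n\Psi_nF .
\]
For $\gamma=(g,h)$, the functions $(\Psi_nF)\circ\gamma$ and $\Psi_n(F\circ\gamma)$ differ at $(\omega,c)$ by at most $\varepsilon_n(\omega)\|F\|_\infty$. So $\Psi$ is equivariant. It is unital because $\Psi_n1\to1$ almost everywhere. The remaining properties hold for each $\Psi_n$ and pass to the limit.
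\end{proof}

\begin{lemma}\label{onto}
For almost every $\omega$, the image of $p_\omega$ is all of $\Gamma^e$.
\end{lemma}

\begin{proof}
Let $\Phi\colon L^\infty(\Omega\times\Lambda^e)\to L^\infty(\Omega\times\Gamma^e)$ be given by Lemma~\ref{operator} with $G$ and $H$ exchanged. Fix $v\in\Gamma$. For $L\subseteq\Gamma^e$, put
\[
f_L(\omega)=(\Phi\Psi\one_{\Omega\times L})(\omega,v)\in[0,1].
\]
For $g\in A_{\lk(v)}$ and $h\in H$, equivariance gives $f_{g\cdot L}(gh\omega)=f_L(\omega)$. So $f_L$ descends to $H\backslash\Omega$, and its average there defines an $A_{\lk(v)}$-invariant mean on $\Gamma^e$. By Lemma~\ref{gamma}(b), $f_{\{v\}}=1$ almost everywhere.

Let $B$ be the set of $\omega$ such that $v$ is not in the image of $p_\omega$. Then $\one_B\Psi\one_{\Omega\times\{v\}}\le\frac12$. Applying $\Phi$ gives $\one_Bf_{\{v\}}\le\frac12$, so $B$ is null. The other vertices of $\Gamma^e$ follow by equivariance.
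\end{proof}

\subsection*{Proof of Proposition~\ref{iso}}

\emph{Step 1: $p_\omega$ is injective.}
Its fibres are finite cliques, by Lemma~\ref{clique}. If injectivity fails on a set of positive measure, there are a vertex $u$, a clique $S$ with $|S|\ge2$, and a small set $U$ on which $p_\omega^{-1}(u)=S$. After translating by $H$, we may assume that $S$ contains distinct $c,c'\in\Lambda$.

Let $a\in\st(c)$. By (P), there are $\omega\in U$, $g\in G$ and $n\ge1$ with $\omega'=ga^n\omega\in U$. Since $a^n$ fixes $c$, we have $g\cdot u=p_{\omega'}(a^n\cdot c)=u$. Hence $a^n\cdot S=p_{\omega'}^{-1}(g\cdot u)=S$. The vertices of $S$ have distinct types, so $a^n$ fixes $c'$, and $a\in\st(c')$. By symmetry $\st(c)=\st(c')$, which is impossible as $\Lambda$ is clique-reduced.

With Lemma~\ref{onto}, this shows that $\alpha_\omega=p_\omega^{-1}$ is an injection $\Gamma^e\to\Lambda^e$. It is measurable in $\omega$ and satisfies \eqref{equiv}.

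\medskip\noindent
\emph{Step 2: $\alpha_\omega$ preserves adjacency and non-adjacency.}
Suppose that $\alpha_\omega(u)=c$ and $\alpha_\omega(u')=c'$ on a small set $U$. Since $U\subseteq\Omega(u,c)$, there is $\omega\in U$ with $\omega'=u^kc^n\omega\in U$ and $k,n\ne0$. Then
\[
\alpha_{\omega'}(u^k\cdot u')=c^n\cdot c',\qquad\alpha_{\omega'}(u')=c'.
\]
As $\alpha_{\omega'}$ is injective, $u^k$ fixes $u'$ if and only if $c^n$ fixes $c'$. By (A1), $u$ and $u'$ commute if and only if $c$ and $c'$ do.

\medskip\noindent
\emph{Step 3: $\alpha_\omega$ is surjective.}
Fix $c\in\Lambda^e$, and let $B$ be the set of $\omega$ such that $c$ is not in the image of $\alpha_\omega$. It is invariant under $G$ and $c$. For $\omega\in B$, put
\[
S_\omega=\{a\in\Gamma:\alpha_\omega(a)\in\St(c)\}.
\]

We first show that $|S_\omega^*|\ge2$ almost everywhere on $B$. Let $U\subseteq B$ be a small set on which $\alpha_\omega|_\Gamma$, and hence $S=S_\omega$, is constant. If $\omega$ and $\omega'=gc^n\omega$ lie in $U$, then for $a\in S$,
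\[
\alpha_{\omega'}(g\cdot a)=c^n\cdot\alpha_\omega(a)=\alpha_\omega(a)=\alpha_{\omega'}(a).
\]
So $g$ centralises $S$, that is, $g\in A_{S^*}$. By (P), almost every $\omega\in U$ has infinitely many such returns with $n\ge1$, and they have $g\ne1$. Thus $S^*\ne\emptyset$.

Suppose that $S^*=\{w\}$. By \eqref{hopf}, these returns show that $w$ is tied to $c$ almost everywhere on $U$. If $u$ is tied to $c$ on a non-null part of $U$, there is a return $u^kc^n$ with $k\ne0$. Then $u^k$, and hence $u$, centralises $S$, so $u=w$ by \eqref{cent}. Therefore $p_\omega(c)=w$ almost everywhere on $U$, contradicting $U\subseteq B$.

So $S_\omega$ lies in the stars of two distinct vertices. By (T), it contains no link. By Lemma~\ref{gamma}(a), $\Gamma\setminus S_\omega$ is nonempty and connected. By Step~2 and Lemma~\ref{heights}(b), $\theta_c$ takes a single value $t(\omega)$ on $\alpha_\omega(\Gamma\setminus S_\omega)$.

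For $w\in\Gamma$, choose $a\in\lk(w)\setminus S_\omega$. Then $\alpha_{w\omega}(a)=\alpha_\omega(a)$, so $t(w\omega)=t(\omega)$. Thus $t\colon B\to\Z$ is $G$-invariant. But $t(c\omega)=t(\omega)+1$, by \eqref{equiv} and Lemma~\ref{heights}(b). By (P), every level set of $t$ is null. Hence $B$ is null. \qed

\begin{remark}
Only Step 3 uses (C). If both $\Gamma$ and $\Lambda$ satisfy (T), surjectivity follows instead from Lemma~\ref{onto} with $G$ and $H$ exchanged. So the argument also reproves \cite[Theorem 2]{HH22}: measure equivalent transvection-free RAAGs have isomorphic extension graphs.
\end{remark}

\section{From an isomorphism to a finite-index embedding}\label{sec:index}

The embedding below is due to Huang \cite[Theorem 1.2]{Hua17}. We obtain it by letting $H$ act on the chambers of $\Gamma^e$, and building a simply transitive action of $G$ that commutes with it.

\begin{proposition}\label{index}
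Let $H=A_\Lambda$ be a RAAG and $\alpha\colon\Gamma^e\to\Lambda^e$ a graph isomorphism. For each $x\in G$, there is exactly one $h\in H$ with $\alpha(x\cdot\Gamma)\subseteq h\cdot\Lambda$. Moreover, $H$ is isomorphic to a subgroup of $G$ of finite index
\[
d(\alpha)=\#\{x\in G:\alpha(x\cdot\Gamma)\subseteq\Lambda\}.
\]
\end{proposition}

\begin{proof}
Use $\alpha$ to identify both extension graphs with one graph $\mathcal E$, on which $G$ and $H$ both act. A vertex $u$ represents elements $u_G\in G$ and $u_H\in H$, each fixing $\St(u)$ pointwise. Chambers, $b$ and $\theta$ refer to $\Gamma$ unless stated otherwise. Let $\mathcal C$ be the set of chambers. Since $\Gamma^*=\emptyset$, the map $x\mapsto x\cdot\Gamma$ is a bijection $G\to\mathcal C$.

\medskip\noindent
\emph{Step 1: coordinates.}
For every chamber $Y$ and vertex $u$,
\begin{equation}\label{conn}
Y\setminus\St(u)\text{ is nonempty and connected.}
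\end{equation}
Indeed, we may take $Y=\Gamma$. If $v$ is the type of $u$, then $S=\Gamma\cap\St(u)$ lies in $\st(v)$. If $S\supseteq\lk(v)$, then $u=v\in S$ by \eqref{link}. So Lemma~\ref{gamma}(a) applies.

Let $T_u$ be the set of components of $\mathcal E\setminus\St(u)$. The \emph{$u$-coordinate} of $Y$ is the component containing $Y\setminus\St(u)$. We claim that the components are exactly the level sets of $\theta_u$. By Lemma~\ref{heights}(b), it suffices to show that $x\cdot\Gamma$ and $y\cdot\Gamma$ have the same $u$-coordinate when $b_u(x)=b_u(y)$. A short path from $x$ to $y$ has no step in direction $u$. Consecutive chambers along it share a set $x_i\cdot\lk(v_i)$, which is not contained in $\St(u)$ by \eqref{link}. This proves the claim.

So $T_u\cong\Z$, and the $u$-coordinate of $x\cdot\Gamma$ is $b_u(x)$. Lemma~\ref{heights}(a) and \eqref{path} now give:
\begin{itemize}
\item[$(*)$] A chamber is determined by its coordinates. If $u\in Y$, the chambers $u_G^m\cdot Y$, for $m\in\Z$, take each $u$-coordinate exactly once, and have all their other coordinates equal to those of $Y$. They all contain $Y\cap\St(u)$.
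\end{itemize}

\noindent
\emph{Step 2: $H$ acts freely on $\mathcal C$ with $d(\alpha)$ orbits.}
Property \eqref{conn} is preserved by automorphisms of $\mathcal E$. By Lemma~\ref{heights}(d) for $\Gamma$, an $H$-translate of a chamber lies in a chamber, and so equals it by counting vertices. Thus $H$ acts on $\mathcal C$.

By Lemma~\ref{heights}(d) for $\Lambda$, each chamber $Y$ lies in some $h\cdot\Lambda$. To see that $h$ is unique, suppose that $Y\subseteq\Lambda\cap h\cdot\Lambda$. Since $h$ preserves $\Lambda$-types, it fixes $Y$ pointwise. No star contains $Y$, so $h=1$ by \eqref{cent}. Hence the action is free, and the finite set $\mathcal K=\{Y\in\mathcal C:Y\subseteq\Lambda\}$, of size $d(\alpha)$, is a fundamental domain.

\medskip\noindent
\emph{Step 3: invariant labels and shifts.}
Each vertex $u$ is an $H$-translate of a unique $c\in\Lambda$. Let its \emph{label} $\ell(u)\in\Gamma$ be the $\Gamma$-type of $c$. The map $\ell$ sends each chamber in $\mathcal K$ isomorphically onto $\Gamma$. Being $H$-invariant, it does so for every chamber.

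Fix $c\in\Lambda$. Its stabiliser in $H$ acts on $T_c$, and is generated by $c_H$ and the $a_H$ with $a\in\Lambda$ adjacent to $c$. For such $a$, the set $\St(a)\setminus\St(c)$ is nonempty by \eqref{link} and is $c_G$-invariant, so it meets every level set of $\theta_c$. Since $a_H$ fixes this set pointwise, $a_H$ acts trivially on $T_c$.

All orbits of $c_H$ on $T_c$ are infinite, by Lemma~\ref{heights}(b) for $\Lambda$. There are finitely many of them. Indeed, by $(*)$ every element of $T_c$ is the coordinate of a chamber containing $c$. If we write that chamber as $h\cdot Y$ with $Y\in\mathcal K$, then $h^{-1}\cdot c\in\Lambda$, so $h$ fixes $c$ and acts on $T_c$ as a power of $c_H$.

So some bijection $T_c\to\Z$ turns $c_H$ into translation by a positive integer. Let $\sigma_c$ be the permutation of $T_c$ corresponding to translation by $1$. It commutes with the stabiliser of $c$ in $H$. Hence $\sigma_{h\cdot c}=h\sigma_ch^{-1}$ is well defined. We obtain an $H$-equivariant family of transitive permutations $\sigma_u$ of the infinite sets $T_u$.

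\medskip\noindent
\emph{Step 4: a new action of $G$.}
For $Y\in\mathcal C$ and $v\in\Gamma$, let $u$ be the vertex of $Y$ labelled $v$. Define $Y*v$ by applying $\sigma_u$ to the $u$-coordinate of $Y$ and keeping the others. By $(*)$, this is a well-defined chamber containing $Y\cap\St(u)$. The map $Y\mapsto Y*v$ commutes with $H$, and has an inverse defined using $\sigma_u^{-1}$.

If $v,v'$ are adjacent, so are the vertices $u,u'\in Y$ with these labels. Both $(Y*v)*v'$ and $(Y*v')*v$ are then obtained from $Y$ by applying $\sigma_u$ and $\sigma_{u'}$ to the respective coordinates. So $*$ extends to a right action of $G$ on $\mathcal C$. By $(*)$ and the transitivity of $\sigma_u$,
\[
\{Y*v^n:n\ne0\}=\{u_G^m\cdot Y:m\ne0\}.
\]
Since any two elements of $G$ are joined by a path, the action is transitive.

It is also free. Suppose that $Y*g=Y$ with $g\ne1$, and write $g=v_1^{n_1}\cdots v_k^{n_k}$ with $k$ minimal. Define $x_i\in G$ by $x_i\cdot\Gamma=Y*(v_1^{n_1}\cdots v_i^{n_i})$. By the last display, this is a closed path, say $x_i=x_{i-1}w_i^{m_i}$, whose directions $u_i$ have labels $v_i$. By (A2), there are $i<j$ with $w_i=w_j$ and $w_l\in\lk(w_i)$ for $i<l<j$. Then $u_i=u_j$, and this vertex is adjacent to each intermediate $u_l$. Taking labels, $v_i=v_j$ commutes with each intermediate $v_l$. This contradicts the minimality of $k$.

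Finally, fix a chamber $Y_0$ and define $\iota\colon H\to G$ by $h\cdot Y_0=Y_0*\iota(h)$. The two actions commute, so $\iota$ is a homomorphism. By Step~2 it is injective, and its image has index $|H\backslash\mathcal C|=d(\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:end}

We use these standard facts \cite{Fur99,Fur11}. Couplings can be composed, and the ratio $\mu(X_H)/\mu(X_G)$ is multiplicative under composition. A group is measure equivalent to its finite-index subgroups. Finiteness and amenability are invariant under measure equivalence. We also use Dye's theorem \cite{Dye}: for each $n\ge1$, the groups $\Z$ and $\Z^n$ have free measure-preserving actions on a standard probability space with the same orbits.

The next lemma is a case of \cite[Proposition 4]{HH22}, which adapts an argument of Gaboriau \cite{Gab}. We include a proof for completeness.

\begin{lemma}\label{oe}
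A graph product $A'$ of groups $A'_v\cong\Z^{n_v}$, $n_v\ge1$, over a finite graph $\Lambda$ is orbit equivalent to $A=A_\Lambda$.
\end{lemma}

\begin{proof}
Let $A_v=\langle v\rangle$ and $A'_v$ act on a probability space $Z_v$ as in Dye's theorem. Then $A$ and $A'$ act on $Z=\prod_vZ_v$, each vertex group acting on its own coordinate. For $a\in A_v$, let $\kappa(a,z)\in A'_v$ be the element with $\kappa(a,z)z=az$. It depends only on $a$ and $z_v$. So the actions
\[
a(z,y)=(az,\kappa(a,z)y)
\]
of adjacent vertex groups on $Z\times A'$ commute. They define a measure-preserving action of $A$, given by the same formula for a cocycle $\kappa\colon A\times Z\to A'$ with $\kappa(a,z)z=az$.

Define $\kappa'\colon A'\times Z\to A$ symmetrically. The identities $\kappa'(\kappa(a,z),z)=a$ and $\kappa(\kappa'(a',z),z)=a'$ hold on vertex groups, hence everywhere by the cocycle identity. So each $\kappa(\cdot,z)$ is a bijection. Therefore the action of $A$ on $Z\times A'$ is free, with fundamental domain $Z\times\{1\}$. The same is true of the commuting action of $A'$ by right translation on the second factor.
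\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both ``if'' statements follow from Lemma~\ref{oe}. Conversely, suppose that $G$ and $H$ are measure equivalent. If $G$ is trivial, then $H$ is finite, hence trivial. If $G=\Z$, then $H$ is an infinite amenable RAAG, hence $\Z^n$ with $n\ge1$. So assume $|\Gamma|\ge2$.

In the defining graph of $H$, having the same star is an equivalence relation. Its classes are cliques, and each star is a union of classes. Collapsing the classes gives a clique-reduced graph $\Lambda$, over which $H$ is a graph product of infinite finitely generated free abelian groups. By Lemma~\ref{oe}, there is a coupling $(\Omega,\mu)$ of $G$ and $A_\Lambda$. Proposition~\ref{iso} gives isomorphisms $\alpha_\omega\colon\Gamma^e\to\Lambda^e$. By Proposition~\ref{index}, $A_\Lambda$ is isomorphic to a finite-index subgroup of $G$. This proves (i).

If $G$ and $H$ are orbit equivalent, we can choose $\Omega$ so that the fundamental domains of $G$ and $A_\Lambda$ have equal measure. By \eqref{equiv} and Proposition~\ref{index}, the set $F=\{\omega:\alpha_\omega(\Gamma)\subseteq\Lambda\}$ is a fundamental domain for $A_\Lambda$. Also, $g^{-1}\omega\in F$ if and only if $\alpha_\omega(g\cdot\Gamma)\subseteq\Lambda$. Hence
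\[
\mu(X_G)=\mu(F)=\sum_{g\in G}\mu(gF\cap X_G)=\int_{X_G}d(\alpha_\omega)\,\mathrm d\mu(\omega).
\]
Since $d(\alpha_\omega)\ge1$, it equals $1$ almost everywhere on $X_G$. So $A_\Lambda\cong G$, and $\Lambda\cong\Gamma$. This proves (ii).
\end{proof}

\end{document}
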